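\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\tO}{\widetilde O}
\newcommand{\ol}{\overline}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Whole-line asymptotics for perturbed finite-gap KdV solutions]{Long-Time Asymptotics on the Whole Line for Perturbed Finite-Gap Korteweg--de Vries Solutions}
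\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the Korteweg--de Vries equation which approach finite-gap solutions with a common spectrum as $x\to\pm\infty$, assuming one finite moment. We prove that the solution is the sum of a modulated finite-gap solution carrying solitons and an explicit dispersive tail, with an error bound valid for all $x$. Up to logarithms, the error is $t^{-1}$ away from the band edges and $t^{-1/3}$ in the transitional regions. If the derivative of the perturbation also has a finite first moment, the remainder is $O(t^{-1/6})$ in $L^2(\R)$, again up to logarithms. The proof replaces the Riemann--Hilbert problem on the hyperelliptic curve by a scalar problem for the quotient of the Jost solutions.
\end{abstract}

\maketitle

\section{Introduction}

We are interested in real solutions of the Korteweg--de Vries (KdV) equation
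\begin{equation}\label{kdv}
V_t=6VV_x-V_{xxx},\qquad x\in\R,
\end{equation}
as $t\to\infty$. A decaying solution resolves into solitons and radiation. The formula for the radiation goes back to Zakharov and Manakov \cite{zm}. Its \cite{its} connected such formulas with parabolic cylinder functions, and the nonlinear steepest descent method of Deift and Zhou \cite{dz} gives rigorous proofs; see \cite{gt}. At the front of the radiation the reflection coefficient generically has modulus one, and the formula has to be modified \cite{dvz}.

Solitons on a periodic wave were found by Kuznetsov and Mikhailov \cite{km}. The Cauchy problem on a finite-gap background was solved in \cite{egt,et}. The long-time asymptotics are due to Mikikits-Leitner and Teschl \cite{mt}, who built on the work of Kamvissis and Teschl \cite{kt} for the Toda lattice. In sectors which correspond to spectral gaps they obtain solitons on a shifted background. In closed sectors which correspond to the interior of a band they obtain a modulated background plus a tail of order $t^{-1/2}$. Their error there is $O(t^{-\alpha})$ for any $\alpha<1$, assuming seven finite moments. The transitional regions between the sectors are left open.

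More recently, Painlev\'e XXXIV asymptotics in transitional windows of width $O(t^{1/3})$ were found for the defocusing nonlinear Schr\"odinger and modified KdV equations on finite-gap backgrounds \cite{flyz,fly}. These papers treat the windows and the sectors separately. For cnoidal waves of \eqref{kdv}, Rodrigues \cite{rod} proved dispersive decay up to modulation for the linearized equation. Bukieda and de Rijk \cite{bdr} proved that small localized perturbations stay small up to a modulation, without identifying their asymptotic form. To our knowledge, no asymptotic formula on a finite-gap background is known to hold on the whole line or in $L^2(\R)$.

We prove such a formula. It improves the result of \cite{mt} in three ways.
\begin{enumerate}
\item One estimate covers all $x\in\R$, including the transitional regions and $x/t\to\pm\infty$.
\item One moment suffices instead of seven. No condition is imposed at the band edges, and the backgrounds at $\pm\infty$ may be different points of the isospectral torus.
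\item The error in the oscillatory sectors is $t^{-1}$ up to logarithms. It is controlled well enough near the band edges to give convergence in $L^2(\R)$.
\end{enumerate}
The last point is delicate. The modulation changes the background by $O(1)$ on intervals of length comparable to $t$, so the phase has to be known to $o(t^{-1/2})$ in the mean, across the band edges. We do not identify the profile of order $t^{-1/3}$ inside the transitional regions, and we do not optimize powers of the logarithm.

Small-norm estimates for the Riemann--Hilbert problem deteriorate as the reflection coefficient approaches the unit circle. We avoid them by using the quotient $S$ of the two Jost solutions. On the spectrum, $1/S$ lies on a circle which is known from the scattering data. This gives a bound for $S$ at all times, and the argument principle then controls the deformation of contours with no loss at the edges (Lemma~\ref{lem:box}).

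Several ingredients are taken from earlier work. We recover $V$ from the argument of the diagonal Green function, as in \cite{ven,ghs,gs}. The factorization by Blaschke factors and outer functions follows \cite{sy,py}. The non-analytic extensions are those of the $\bar\partial$ method \cite{mm,dmm}, and the local model is that of \cite{its,dz}.

\section{Main results}

Let $E_0<\dots<E_{2g}$ and
\[
\Sigma=\bigcup_{j=0}^{g-1}[E_{2j},E_{2j+1}]\cup[E_{2g},\infty).
\]
The $j$th gap is $(E_{2j-1},E_{2j})$, with $E_{-1}=-\infty$. Functions of $\lam$ are considered in the upper half-plane $\C_+$, and values at real $\lam$ are limits from above.

\begin{hypothesis}\label{hyp}
Let $V_q^\pm$ be real finite-gap solutions of \eqref{kdv} with spectrum $\Sigma$. Let $V$ be a real classical solution such that $\partial_x^jV$, $0\le j\le3$, are bounded on each strip $\R\times[0,t]$ and $(V-V_q^\pm)(\cdot,t)\in L^1(\R_\pm)$ for each $t\ge0$. For $n=0$ or $n=1$ assume
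\begin{equation}\label{mom}
\int_{\R_\pm}(1+|x|)\,|\partial_x^j(V-V_q^\pm)(x,0)|\,dx<\infty,\qquad 0\le j\le n.
\end{equation}
\end{hypothesis}

The solutions constructed in \cite{egt} are examples. Three moments of the perturbation already imply \eqref{mom} with $n=1$. Indeed, let $\alpha_j$ be its $L^1$ norm on $(j,j+1)$. By interpolation with the third derivative, the $L^1$ norm of its derivative there is $O(\alpha_j^{2/3})$, and $\sum|j|\alpha_j^{2/3}<\infty$ by H\"older's inequality.

Put $Y(\lam)=\prod_{j=0}^{2g}(E_j-\lam)^{1/2}$, positive on $(-\infty,E_0)$. Let $p$ and $\eta$ be the Abelian integrals of the second kind which vanish at $E_0$, are real on $\Sigma$, and satisfy $p=\lam^{1/2}+O(\lam^{-1/2})$ and $\eta=4\lam^{3/2}+O(\lam^{-1/2})$. Thus
\[
\frac{dp}{d\lam}=\frac{\Pi}{2iY},\qquad \Pi(\lam)=\prod_{j=1}^g(\lam_j-\lam),
\]
with $\lam_j$ in the $j$th gap. The phase is $\Theta=xp+t\eta$. The velocity $v(\lam)$ is $-d\eta/dp$ on $\Sigma$ and $-\im\eta/\im p$ in the gaps. It is a decreasing homeomorphism of $\R$ \cite[Lemma~5.2]{mt}, and we define $\zeta$ by $v(\zeta)=x/t$.

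For a real function $f$ on $\Sigma$ set
\begin{equation}\label{schwarz}
\cP[f](\lam)=\frac1{\pi i}\int_\Sigma f(s)\Big(\frac{Y(\lam)}{s-\lam}+P_\lam(s)\Big)\frac{ds}{Y(s)}.
\end{equation}
Here the polynomial $P_\lam$ has degree less than $g$ and makes the integrals of the differential over the bounded gaps vanish. Then $\re\cP[f]$ is the Poisson integral of $f$ in $\C\setminus\Sigma$. Moreover, $\im\cP[f]$ is constant on each gap, and $\cP[f]\to0$ as $\lam\to-\infty$.

Let $R$ be the right reflection coefficient of $V(\cdot,0)$. Let $\rho_1,\dots,\rho_N$ be the eigenvalues in the gaps and $\gamma_k$ the right norming constants, normalized as in Section~\ref{sec:scat}. In Section~\ref{sec:fg} we recall the $N$-soliton potentials $U(\xi;\tau)$ on a finite-gap background and their Jost solutions $\Psi_\pm(\lam,\xi;\tau)$. The parameter
\[
\tau=(\theta,\log\gamma)\in(\R/2\pi\mathbb Z)^g\times\R^N
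\]
consists of the phase of the background and the norming constants. Let $\tau_0$ be formed from the phase $\theta^0$ of $V_q^+(\cdot,0)$ and the $\gamma_k$ of $V$. If $J$ has constant imaginary part on each gap, write
\[
[J]=\big((-\im J|_{\text{gap }j})_{j=1}^g,\ (\re J(\rho_k))_{k=1}^N\big).
\]
The \emph{limiting solution} is
\begin{equation}\label{Vl}
V_l(x,t)=U(0;\tau_l),\qquad \tau_l=\tau_0+[J_l],\qquad
J_l=2i\Theta-\cP\big[1_{\lam<\zeta}\log(1-|R|^2)\big].
\end{equation}
Since $\re J_l(\rho_k)=-2(x-tv(\rho_k))\im p(\rho_k)+O(1)$, the $k$th soliton is visible only near $x=tv(\rho_k)$. Thus \eqref{Vl} combines the modulated background and the solitons of \cite{mt} in one expression.

Next set
\[
d=\min_j|x-tv(E_j)|,\qquad D=t^{1/3}+d.
\]
If $\zeta\in\Sigma$ and $d\ge t^{1/3}$, the \emph{dispersive tail} is
\begin{equation}\label{Vr}
V_r(x,t)=\frac{4\kappa\sqrt\nu}{|\Pi(\zeta)|}\,\re\Big(e^{i\omega}\,\partial_\xi\Psi_+(\zeta,\xi;\tau_l)^2\big|_{\xi=0}\Big),
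\end{equation}
where, with $p_*=p(\zeta)$,
\begin{gather*}
\nu=-\frac1{2\pi}\log(1-|R(\zeta)|^2),\qquad \kappa=\Big(2t\,\frac{d^2\eta}{dp^2}(p_*)\Big)^{-1/2},\\
\omega=\frac\pi4+\arg R(\zeta)-\arg\Gamma(1+i\nu)+\lim_{p\downarrow p_*}\Big(\im J_l+2\nu\log\frac{p-p_*}{\kappa}\Big).
\end{gather*}
Otherwise we put $V_r=0$. For $g=0$ and $E_0=0$, \eqref{Vr} is the Zakharov--Manakov formula.

\begin{theorem}\label{main}
There is an absolute constant $M$ with the following property. Under Hypothesis~\ref{hyp} there are $C$ and $t_0$ such that, for all $t\ge t_0$ and all $x\in\R$,
\begin{equation}\label{est}
|V-V_l-V_r|(x,t)\le C\Big(1+\frac{|x|}t\Big)^{(1-n)/2}\frac{(\log D)^M}{D}.
\end{equation}
\end{theorem}

In the soliton sectors, \cite[Theorem~2.1]{mt} gives faster decay when more moments are finite. We do not address that here.

\begin{corollary}\label{cor1}
Let $1<q\le\infty$ if $n=1$, and $2<q\le\infty$ if $n=0$. Then
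\[
\|(V-V_l-V_r)(\cdot,t)\|_{L^q(\R)}=O\big(t^{-\frac13(1-\frac1q)}(\log t)^M\big).
\]
In particular, for $n=1$ the remainder is $O(t^{-1/6}(\log t)^M)$ in $L^2(\R)$.
\end{corollary}

The next result shows that the exponent $1/3$ is the correct one and that the tail cannot be omitted in $L^2$.

\begin{corollary}\label{cor2}
{\rm(i)} We have $\|V-V_l\|_{L^\infty(\R)}=O(t^{-1/3}(\log t)^M)$. If $|R|$ is bounded away from zero near some $E_j$ with $j\ge1$, as is generically the case, then $\|V-V_l\|_{L^\infty(\R)}\ge t^{-1/3}(\log t)^{-M'}$ for some $M'$ and all large $t$.

{\rm(ii)} For $n=1$ the norm $\|V-V_l\|_{L^2(\R)}$ stays bounded as $t\to\infty$. It tends to zero if and only if $R\equiv0$.
\end{corollary}

The proofs are completed in Section~\ref{sec:proof}. Constants $c$, $C$ and those implied by $\lesssim$, $\asymp$ and $O$ may depend on $V$, but not on $(x,t)$.

\section{Finite-gap solutions and solitons}\label{sec:fg}

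\subsection*{The quasimomentum as a coordinate}
The function $p$ maps $\C_+$ onto the first quadrant with vertical slits at $p_j=p(E_{2j})$, $1\le j\le g$. It maps $\Sigma$ onto $[0,\infty)$. A dot denotes $d/dp$. With $p_0=0$ put, for $p\ge0$,
\[
r(p)=\min\big(1,\min_j|p-p_j|\big),\qquad m(p)=(1+p)\,r(p),\qquad w(p)=(1+p)^{-1-n}.
\]
The functions $\lam(p)$ and $\eta(p)$ are analytic in $\cN=\{p+iy:|y|<c\,r(p)\}$, and $\dddot\eta$ is bounded there. On $\Sigma$,
\begin{equation}\label{geom}
\dot\lam\asymp\ddot\eta\asymp m,\qquad \dist(\lam,\partial\Sigma)\asymp m^2,\qquad |v(\lam)-v(\lam')|\asymp|\lam-\lam'|.
\end{equation}
To see that $dv/d\lam\ne0$ on $\Sigma$, note that for real $v_0$ the polynomial $Y\,d(\eta+v_0p)/d\lam$ has degree $g+1$ and a zero in each bounded gap. Hence a zero on $\Sigma$ is simple. The rest of \eqref{geom} follows from the expansions at $E_j$ and at $\infty$.

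Write $\cP[f](\lam)=\int_0^\infty f(p')K(\lam,p')\,dp'$. The components of $[K(\cdot,p')]$ extend to bounded analytic functions of $p'\in\cN$. Replacing $Y(\lam)$ by $Y(\lam)\Pi(s)/\Pi(\lam)$ in \eqref{schwarz} only changes $P_\lam$. This gives
\[
\pi iK(\lam(p),p')=\frac{\dot\lam(p)}{\lam(p')-\lam(p)}+\sum_{j=1}^g c_j(p)\zeta_j(p'),\qquad
c_j(p)=-\dot\lam(p)\int_{\text{gap }j}\frac{dp(s)}{s-\lam(p)},
\]
where $\zeta_j(p')\,dp'$ are the holomorphic differentials normalized on the gaps. Both $c_j$ and $\zeta_j$ are bounded on $\cN$. The function $\lam(p)$ is even in $p-p_j$ near an edge and even in $p$ near infinity. Therefore, for real $p_*$, $|p-p_*|\le c\,r(p_*)$ and $p'\in\cN$,
\begin{equation}\label{K1}
K(\lam(p),p')=\frac1{\pi i(p'-p)}+K_1(p,p'),\qquad |K_1|\lesssim\frac1{r(p_*)+r(\re p')},
\end{equation}
with $K_1$ analytic in both variables.

\subsection*{The background}
For real $\mu\notin\Sigma$ let $B(\lam,\mu)$ be the analytic function in $\C_+$ such that $-\log|B|$ is the Green function of $\C\setminus\Sigma$ with pole $\mu$, and $B\to1$ as $\lam\to-\infty$. Put $B=1$ if $\mu$ is a band edge. The functions $(\mu-\lam)B^{\pm1}$ have constant argument on each gap.

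A Dirichlet divisor consists of a point $\mu_j$ in each closed bounded gap and a sign $\sigma_j$. Let $\theta_j$ be the argument of $\prod_i(\mu_i-\lam)B(\lam,\mu_i)^{\sigma_i}$ on the $j$th gap, so that $\theta_0=0$. This is the Abel map, an analytic diffeomorphism from the divisors onto $(\R/2\pi\mathbb Z)^g$. The finite-gap potentials and their Baker--Akhiezer functions are
\[
U_0(\xi;\theta)=\sum_{j=0}^{2g}E_j-2\sum_{j=1}^g\mu_j,\qquad
\varphi_\pm(\lam,\xi;\theta)=e^{\pm i\xi p}\prod_{j=1}^g\big((\mu_j-\lam)B(\lam,\mu_j)^{\pm\sigma_j}\big)^{1/2},
\]
where the divisor belongs to $(\theta_j-2\xi p_j)_j$ and the roots are positive near $-\infty$.

We use the following standard facts \cite{gh,sy}, with $W(f,h)=fh'-f'h$.
\begin{itemize}
\item $W(\varphi_+,\varphi_-)=2Y$. On the $j$th gap $\arg\varphi_\pm=\pm\theta_j/2$ modulo $\pi$. On $\Sigma$ we have $\varphi_-=\sgn(\Pi)\ol{\varphi_+}$ and $\im(\ol{\varphi_+}\varphi_+')=|Y|$.
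\item $\varphi_\pm(\lam,0;\theta)$ is jointly analytic in $\theta$ and $p$, up to the band edges. After division by $(-\lam)^{g/2}$ it is analytic in $1/p$ at infinity, with value $1$.
\item The KdV solution is $U_0(x;\theta(t))$ with $\theta_j(t)=\theta_j-2t\eta(E_{2j})$. The functions $e^{\pm it\eta}\varphi_\pm(\lam,x;\theta(t))$ solve
\begin{equation}\label{lax}
-\psi_{xx}+V\psi=\lam\psi,\qquad \psi_t=(4\lam+2V)\psi_x-V_x\psi
\end{equation}
with this solution in place of $V$.
\end{itemize}

\subsection*{Solitons}
If $\rho_k$ lies in the $j$th gap, let $\phi_k(\xi)=e^{-i\theta_j/2}\varphi_+(\rho_k,\xi;\theta)$, which is real. Put
\[
\cG_{kk'}(\xi)=\int_\xi^\infty\phi_k\phi_{k'},\qquad \gamma=\operatorname{diag}(\gamma_k),\qquad u=(\gamma^{-1}+\cG)^{-1}\phi.
\]
By the double commutation method \cite{dc},
\[
\Psi_\pm=\varphi_\pm-\sum_k u_k\frac{W(\phi_k,\varphi_\pm)}{\lam-\rho_k}
\]
are the Weyl solutions for the potential
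\[
U=U_0-2\partial_\xi^2\log\det(\gamma^{-1}+\cG).
\]
They have the same Wronskian, arguments in the gaps and conjugation symmetry as $\varphi_\pm$. The function $\Psi_+$ is regular at $\rho_k$, with value $e^{i\theta_j/2}u_k/\gamma_k$. Hence
\begin{equation}\label{rescond}
\res_{\rho_k}\Psi_-=-2Y(\rho_k)\gamma_ke^{-i\theta_j}\Psi_+(\rho_k).
\end{equation}
Translation acts by
\begin{equation}\label{transl}
\Psi_\pm(\lam,\xi;\tau)=e^{\pm i\xi p}\,\Psi_\pm(\lam,0;\tau+[2i\xi p]).
\end{equation}

\begin{lemma}\label{lem:smooth}
The functions $U$, $(1+p)^{-g}\Psi_+$ and $(1+p)^{-g-1}\Psi_+'$ at $\xi=0$ are bounded together with their $\tau$-derivatives, uniformly in $\tau$ and $\lam\in\Sigma$. On bounded parts of the bands they are uniformly Lipschitz in $p$.
\end{lemma}

\begin{proof}
The Gram matrix $\cG(0)$ is smooth and positive definite on a compact torus. So $A=(\gamma^{-1}+\cG)^{-1}$ and $A\gamma^{-1}=1-A\cG$ are bounded. Every derivative of $A$ in $\theta$ or $\log\gamma$ is a polynomial in $A$, $A\gamma^{-1}$ and derivatives of $\cG$. The functions in question depend on $\gamma$ only through $A$.
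\end{proof}

The set $\R\setminus(\Sigma\cup\{\rho_k\})$ has $g+N$ bounded components. An \emph{admissible divisor} $\cD$ consists of a point $\mu_i\notin\{\rho_k\}$ in the closure of each component, together with a sign $\sigma_i$. Put $B_\cD=\prod_iB(\cdot,\mu_i)^{\sigma_i}$ and
\[
G_\cD=\frac{\prod_i(\mu_i-\lam)}{2Y\prod_k(\rho_k-\lam)},\qquad
\Psi_{\cD,\pm}=(2YG_\cD)^{1/2}\Big(B_\cD\prod_kB(\cdot,\rho_k)\Big)^{\pm1/2}.
\]

\begin{lemma}\label{lem:jacobi}
Define $\tau$ by $\theta_j=\arg\Psi_{\cD,+}^2$ on the $j$th gap and $\res_{\rho_k}G_\cD=-\gamma_k|\Psi_{\cD,+}(\rho_k)|^2$. Then $\Psi_{\cD,\pm}=\Psi_\pm(\cdot,0;\tau)$. In particular, $G_\cD$ is the diagonal Green function of $U(\cdot;\tau)$ at $0$.
\end{lemma}

\begin{proof}
The pair $\Psi_{\cD,\pm}$ also satisfies \eqref{rescond}. So the function
\[
(\Psi_+\Psi_{\cD,-}-\Psi_-\Psi_{\cD,+})/Y
\]
has no poles at the $\rho_k$. It is real on $\R$, is $O(|\lam-E_j|^{-1/2})$ at the edges, and vanishes at infinity. By reflection and Liouville's theorem it is zero.

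Hence $\Psi_+/\Psi_{\cD,+}=\Psi_-/\Psi_{\cD,-}$ is real on $\R$. The denominators have no common zero except at band edges, where the singularities are again removable. This quotient is therefore entire, and it tends to $1$ at infinity.
\end{proof}

\begin{lemma}\label{lem:deriv}
Let $\lam_*=\lam(p_*)$ be an interior point of $\Sigma$. The derivative of $U(\xi;\tau)$ with respect to $\tau$ in the direction $[K(\cdot,p_*)]$ is
\[
-\frac{2}{\pi|\Pi(\lam_*)|}\,\partial_\xi|\Psi_+(\lam_*,\xi;\tau)|^2.
\]
\end{lemma}

\begin{proof}
Denote this derivative by $\delta$. Put $G=\Psi_+\Psi_-/(2Y)$ and
\[
Z=\delta\log(\Psi_+/\Psi_-)+K(\cdot,p_*).
\]
Then $Z$ is real in the gaps and imaginary on $\Sigma$, so $ZG$ is real on $\R$. By \eqref{rescond} it has no poles at the $\rho_k$. It vanishes at infinity, and its only pole is that of $K$ at $\lam_*$. Thus
\[
ZG=\frac{c(\xi)}{\lam-\lam_*},\qquad c=\frac i\pi\dot\lam(p_*)G(\lam_*)=-\frac{|\Psi_+(\lam_*)|^2}{\pi|\Pi(\lam_*)|}.
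\]
Since $\partial_\xi\log(\Psi_+/\Psi_-)=-1/G$, we have $\partial_\xi Z=\delta G/G^2$. Insert $2\sqrt{-\lam}\,G=1+U/(2\lam)+O(\lam^{-2})$ and let $\lam\to-\infty$. This gives $\delta U=2\partial_\xi c$.
\end{proof}

\section{Scattering theory and a scalar boundary problem}\label{sec:scat}

Let $\psi_\pm(\lam,x,0)$ be the Jost solutions for $V(\cdot,0)$ which are asymptotic as $x\to\pm\infty$ to the functions $\varphi_\pm$ of $V_q^\pm(\cdot,0)$. They are given by the usual Volterra equations and are continuous in the closed half-plane. Continue them in $t$ by \eqref{lax}.

They remain Jost solutions. Indeed, $V-V_q^\pm$ and its first two $x$-derivatives tend to zero as $x\to\pm\infty$ for each $t$, by interpolation. Now apply Gronwall's inequality and dominated convergence to the $t$-equation for $(\psi,\psi_x)$. In particular, for fixed $(x,t)$,
\begin{equation}\label{large}
\psi_\pm=(-\lam)^{g/2}e^{\pm i\Theta}(1+o(1)),\qquad W:=W(\psi_+,\psi_-)=2Y(1+o(1))
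\end{equation}
as $\lam\to\infty$ in the closed half-plane.

The zeros $\rho_k$ of $W$ in the gaps are simple. They are finite in number, because the two Weyl functions move in opposite directions on $\R\cup\{\infty\}$ and have limits at the band edges. Put $\gamma_k^{-1}=\int_\R|\psi_+(\rho_k,x,t)|^2dx$. On $\Sigma$ write
\[
\psi_-=a\,\ol{\psi_+}+b\,\psi_+,\qquad |a|^2=1+|b|^2,\qquad R=b/a,
\]
so that $W=-2i|Y|a$. All of $W$, $\gamma_k$, $a$, $b$ are independent of $(x,t)$. The following bounds are proved in the appendix.

\begin{lemma}\label{lem:b}
The functions $a$ and $b$ are $C^1$ inside the bands, and
\[
|b|\lesssim w/r,\qquad |\dot b|\lesssim|a|\,w/r.
\]
For bounded $p$ we also have $|\dot a|\lesssim|a|/r$.
\end{lemma}

From now on fix $(x,t)$ such that no eigenfunction vanishes at $x$. For each $t$ this excludes a discrete set of $x$, to which \eqref{est} extends by continuity. Consider
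\[
S=\psi_+/\psi_-,\qquad G=\psi_+\psi_-/W.
\]
On $\Sigma$ the scattering relation gives $1-bS=a\ol{\psi_+}/\psi_-$. Therefore
\begin{equation}\label{circle}
|S^{-1}-b|=|a|,\qquad \arg G=\frac\pi2-\arg(1-bS).
\end{equation}
The first identity says $1-2\re(bS)=|S|^2$. It implies
\[
|S+\bar b|=|a|,\qquad 1-bS=|S|^2(1+\bar b/S),\qquad |S|^{\pm1}\le2|a|.
\]
Define, with principal logarithms,
\[
F=\begin{cases}\log(1-bS),&\lam>\zeta,\\[2pt] -\ol{\log(1+\bar b/S)},&\lam<\zeta.\end{cases}
\]
Since $|bS/(1-bS)|=|R|$, we have $|F|\le-\log(1-|R|)\lesssim\log(1+|b|)$. Moreover,
\begin{equation}\label{F}
\re F=\log|S|+\sgn(\lam-\zeta)\log|a|,\qquad \im F=\frac\pi2-\arg G.
\end{equation}

The Herglotz function $G$ increases between its poles $\rho_k$. Each bounded component of $\R\setminus(\Sigma\cup\{\rho_k\})$ therefore contains in its closure one point $\mu_i$ with $G<0$ to its left and $G>0$ to its right. Put $\sigma_i=\pm1$ if $\psi_\pm(\mu_i)=0$; the sign is irrelevant at a band edge. This defines an admissible divisor $\cD$.

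\begin{lemma}\label{lem:fact}
In $\C_+$ we have
\begin{gather}
S=e^{2i\Theta}B_\cD\,e^{\cP[\log|S|]},\qquad W=2Y\,e^{\cP[\log|a|]}\prod_kB(\cdot,\rho_k),\label{Sfact}\\
G=G_\cD\exp\Big(-\frac1\pi\int_\Sigma\frac{\im F}{s-\lam}\,ds\Big).\label{Gfact}
\end{gather}
Moreover, uniformly in $(x,t)$,
\begin{equation}\label{apriori}
\big|\log|Se^{-2i\Theta}|\big|\lesssim\log(2/r(p))\qquad\text{at }p+iy\in\cN,\ y\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{Gfact} is the exponential Herglotz representation, by \eqref{F}.

The moduli of $\psi_\pm$ and $W$ are single-valued in $\C\setminus\Sigma$. These functions have finitely many zeros there, are locally bounded, and do not vanish inside the bands. By \eqref{large}, formula \eqref{Sfact} is their canonical factorization, provided there is no singular factor at a band edge. Near an edge $|\psi_\pm|+|\psi_\pm'|$ is bounded below, while $\pm\psi_\pm'/\psi_\pm$ and $G$ are Herglotz functions. Hence $|\psi_\pm|\ge c\im\lam$ and $|W|\ge c(\im\lam)^3$, with $c$ depending on $(x,t)$. This excludes singular factors.

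Finally, $|\log|S||\le\log(2|a|)\lesssim\log(2/r)$ on $\Sigma$. Compare its Poisson integral with $\log|\lam-E_j|$ near the edges. The $g+N$ Green functions in $B_\cD$ obey the same logarithmic bound. This gives \eqref{apriori}.
\end{proof}

\begin{theorem}[Exact representation]\label{thm:exact}
Let $J=J_l+\cP[\re F]$ and $\tau=\tau_0+[J]$. Then
\begin{equation}\label{exact}
V(x,t)=U(0;\tau)+\frac2\pi\lim_{\lam\to-\infty}\im\int_0^\infty F(p)\,\frac{\lam\,\dot\lam(p)}{\lam-\lam(p)}\,dp.
\end{equation}
On $\Sigma$ we have, with $\Psi=\Psi_+(\cdot,0;\tau)$,
\begin{equation}\label{aS}
aS=e^{J}\,\Psi/\ol\Psi.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{F}, $J=2i\Theta+\cP[\log|aS|]$. So Lemma~\ref{lem:fact} gives
\begin{equation}\label{psisq}
\psi_+^2=SGW=\Psi_{\cD,+}^2\,e^J\,G/G_\cD.
\end{equation}
On the $j$th gap, $G/G_\cD>0$ and $\arg\psi_+^2=\theta_j^0$. Also $\res_{\rho_k}G=-\gamma_k|\psi_+(\rho_k)|^2$. Hence the parameter which Lemma~\ref{lem:jacobi} assigns to $\cD$ is $\tau_0+[J]$.

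We have $2\sqrt{-\lam}\,G=1+V/(2\lam)+o(1/\lam)$ as $\lam\to-\infty$ (see \cite{gs}), and likewise for $G_\cD$ and $U$. Now \eqref{Gfact} yields \eqref{exact}.

The two sides of \eqref{aS} have the same modulus. They have the same argument by \eqref{psisq}, since $aS=(1-bS)\psi_+/\ol{\psi_+}$ and $\arg(G/G_\cD)=-\arg(1-bS)$.
\end{proof}

It remains to evaluate integrals of $F$ against analytic functions.

\section{The stationary phase point and the deformation}\label{sec:def}

Let $t$ be large and put
\[
L=\log D,\qquad L_p=\log(D+p),\qquad \Delta=(1+|x|/t)^{(1-n)/2}D^{-1}.
\]
Note that $t+|x|\lesssim D^3$. We write $\tO(A)$ for a quantity bounded by $CL^MA$ with an absolute constant $M$. Let
\[
X(p)=\dot\Theta(p)=x-tv(\lam(p)),
\]
which has the sign of $\lam-\zeta$. There are three cases.
\begin{enumerate}
\item \emph{The transitional region:} $d\le t^{1/3}L^4$. Put $r_0=t^{-1/3}L^3$.
\item \emph{The soliton region:} $d>t^{1/3}L^4$ and $\zeta\notin\Sigma$. Put $r_0=L^3/D$.
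\item \emph{The oscillatory region:} $d>t^{1/3}L^4$ and $\zeta\in\Sigma$. Put $r_0=L^3/D$.
\end{enumerate}
In all cases $1/D\le r_0=\tO(1/D)$. In case (3) a star denotes the value at $p_*$. By \eqref{geom},
\begin{equation}\label{scales}
D\asymp tm_*^2,\qquad \kappa\asymp(tm_*)^{-1/2},\qquad \frac\kappa{r_*}\lesssim L^{-3},\qquad (1+p_*)\,w_*\frac{\kappa^2}{r_*}\lesssim\Delta.
\end{equation}
In this case let $\cI=\{|p-p_*|\le c\,m_*\}$, with $c$ so small that $r$, $m$, $w$ are comparable to their starred values on $\cI$. In the other cases let $\cI=\emptyset$. Again by \eqref{geom},
\begin{equation}\label{Xbound}
|X|\asymp tm_*|p-p_*|\ \text{ on }\cI,\qquad |X|\gtrsim D+tm^2\ \text{ on }\{r\ge r_0\}\setminus\cI.
\end{equation}
In case (1) the second bound uses $tr_0^2\gg D$.

Call $p$ \emph{regular} if $r(p)\ge r_0$ and, in case (3), $|p-p_*|\ge L^2\kappa$. At regular points
\begin{equation}\label{regular}
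r|X|\ge L_p^2,\qquad X^2\ge L_p^2\,tm.
\end{equation}
On $\cI$ this follows from \eqref{scales} and \eqref{Xbound}. Off $\cI$ we have $r|X|\gtrsim r_0D\ge L^3$ and
\[
X^2/(tm)\gtrsim\max\big(tm^3,(D^3/t)^{1/2}\big)\gtrsim L^6.
\]
This suffices for $p\le D$. For $p\ge D$ both quantities are $\gtrsim p^2$.

Put $H(p)=AL_p/|X(p)|$, with a large constant $A$. The next lemma is the main a priori estimate.

\begin{lemma}\label{lem:box}
Let $p$ be regular with $X(p)>0$, and let $0\le y\le H(p)$. Write $a=a(p)$, $b=b(p)$ and $S=S(p+iy)$. Then
\[
|S^{-1}-b|\ge|a|/2,\qquad 1-bS\notin(-\infty,0],\qquad |aS|\le D^C.
\]
For $y\ge H/2$ we have $|aS|\le(D+p)^{-20}$. If $X(p)<0$, the same holds with $(b,S)$ replaced by $(-\bar b,1/S)$.
\end{lemma}

\begin{proof}
Consider the rectangle of points $p'+iy$ with $|p'-p|\le10H\sqrt{AL_p}$ and $0\le y\le H$. Its width is $O(L_p^{3/2}/|X|)$. By \eqref{regular} this is much smaller than $r(p)$ and $|X|/(tm)$. So the rectangle lies in $\cN$, and in it $2\im\Theta\ge yX(p)$. By Lemma~\ref{lem:b}, $|b(p')-b|\le|a|/8$ on its base. Now \eqref{apriori} gives
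\[
|aS|\le D^Ce^{-yX(p)}
\]
in the rectangle, with $C$ independent of $A$. For large $A$ this proves the two bounds on $|aS|$.

Let $\mathfrak g(z)=\exp(-(z-p)^2/(10H)^2)$ and $u=1/(\mathfrak gS)$. The function $u$ is analytic and has no zeros in the rectangle. Define
\[
\Omega=\bigcap_{p'}\{u\in\C:|u-b(p')|<|a(p')|\},
\]
where $p'$ runs over the base. This set is convex and lies in $|u|<2|a|$. It contains $0$ and the disc $|u-b|<3|a|/4$.

We claim that $u$ omits $\Omega$ on the boundary of the rectangle. On the top and on the vertical sides $|u|>2|a|$, because $S$ or $\mathfrak g$ is small. At a point $p'$ of the base, $1/S$ lies on the circle \eqref{circle}, which surrounds $0$. Since $0<\mathfrak g\le1$ there, $u$ lies on or outside this circle.

The winding number of the boundary curve is thus constant on $\Omega$. It vanishes at $0$. Hence $u$ omits $\Omega$ in the whole rectangle.

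At $p+iy$ we have $1\le\mathfrak g\le e^{1/100}$ and $1/S=\mathfrak gu$. It follows that $|S^{-1}-b|\ge|a|/2$. Since $\Omega$ contains the segment from $0$ to $b$, it also follows that $bS\notin[1,\infty)$. For $X(p)<0$ use $|S+\bar b|=|a|$ in place of \eqref{circle}.
\end{proof}

Fix a smooth cutoff $\chi$ which is $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. For regular $p$ and $0\le y\le H(p)$ extend $F$ by
\begin{align*}
F(p+iy)&=\chi(y/H)\,\log\big(1-b(p)S(p+iy)\big),& X(p)&>0,\\
F(p-iy)&=-\chi(y/H)\,\ol{\log\big(1+\ol{b(p)}/S(p+iy)\big)},& X(p)&<0.
\end{align*}
We call these two regions the \emph{lenses}. In the lenses,
\begin{equation}\label{dbar}
|F|\lesssim Lw,\qquad |\bar\partial F|\lesssim w/r.
\end{equation}
Indeed, Lemma~\ref{lem:box} gives $1/3\le|1-bS|\le D^C$, and $|bS|\lesssim|b|$ when $b$ is small. The $\bar\partial$-derivative of the logarithm is $-\frac12\dot b/(S^{-1}-b)$, which is $O(w/r)$ by Lemma~\ref{lem:b}. The gradient of the cutoff is $O(|X|)=O((D+p)^5)$, and on its support $|bS|\le(D+p)^{-20}$.

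In case (3) let $\Gamma$ be the polygonal path which runs upward along the side of the lower lens to $p_*-L^2\kappa$, along the real axis to $p_*+L^2\kappa$, and upward along the side of the upper lens. Its length is $O(L^2\kappa)$, and $|F|\lesssim Lw_*$ on it. In the other cases let $\Gamma=\emptyset$.

\begin{theorem}[Deformation]\label{thm:def}
There is a complex measure $\varrho$ with
\begin{equation}\label{mass}
\int d|\varrho|=\tO(1/D),\qquad \int(1+|p|)\,d|\varrho|=\tO(\Delta)
\end{equation}
such that the following holds. If $h$ is analytic in $\cN$, $h=O(1+|p|)$ and $Fh\in L^1(0,\infty)$, then
\begin{equation}\label{stokes}
\int_0^\infty Fh\,dp=\int_\Gamma Fh\,dp+\int h\,d\varrho.
\end{equation}
\end{theorem}

\begin{proof}
Apply Stokes' theorem in the lenses. Then $\varrho$ consists of three parts: $F\,dp$ on $\{r<r_0\}$, $F\,dp$ on the vertical sides at $r=r_0$, and the area density $\pm2i\bar\partial F$. The first two have mass $O(r_0L)$.

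By \eqref{dbar}, the third has mass $\lesssim\int wL_p/(r|X|)\,dp$ over the regular points. By \eqref{Xbound}, the interval $\cI$ contributes $\tO(w_*/(r_*tm_*))$. This is $\tO(1/D)$, and it is $\tO(\Delta)$ after multiplication by $1+p_*$. Bounded $p\notin\cI$ contribute $\tO(1/D)$. For the remaining $p$ use
\[
\int_1^\infty\frac{L_p\,dp}{p\,(D+tp^2)}=\tO(1/D),\qquad
\int_1^\infty\frac{L_p\,dp}{D+tp^2}=\tO\Big(\frac{(1+D/t)^{1/2}}D\Big).\qedhere
\]
\end{proof}

\section{The local problem at the stationary phase point}\label{sec:loc}

Throughout this section we are in case (3), and $p=p_*+\kappa z$. Our aim is the following result.

\begin{theorem}\label{thm:loc}
Let $\Psi=\Psi_+(\zeta,0;\tau)$, with $\tau$ as in Theorem~\ref{thm:exact}, and put
\[
\mathcal F=-2\pi\kappa\sqrt\nu\,e^{i\omega}\,\Psi/\ol\Psi.
\]
If $h$ is analytic in $\cN$ and $|h|\le1+|p|$, then
\[
\int_\Gamma Fh\,dp=\mathcal F\,h(p_*)+\tO(\Delta).
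\]
\end{theorem}

We have $\nu\lesssim Lw_*^2$, so both $\int_\Gamma Fh\,dp$ and $\mathcal Fh(p_*)$ are $\tO((1+p_*)w_*\kappa)$. By \eqref{scales} there is nothing to prove if $\kappa/r_*>L^{-M_0}$ for a fixed $M_0$. We may therefore assume $\kappa/r_*\le L^{-M_0}$. We choose $M_0$ so that the finitely many terms $\tO(\kappa/r_*)$ below are small; their exponents do not depend on $M_0$.

Put
\[
\eps=w_*\kappa/r_*,\qquad \ell=L^4.
\]
Since $|\dot h|\lesssim(1+p_*)/r_*$ near $\Gamma$, it suffices to prove
\begin{equation}\label{goal}
\int_\Gamma F\,dp=\mathcal F+\tO(\kappa\eps).
\end{equation}

\subsection*{The model}
Let $|R_0|<1$ and $T_0=(1-|R_0|^2)^{1/2}=e^{-\pi\nu}$. Put
\[
\cE(z)=e^{iz^2/4}(-iz)^{-i\nu},\qquad
\alpha=-\frac{R_0}{\sqrt{2\pi}}\,e^{-i\pi/4+\pi\nu/2}\,\Gamma(1-i\nu).
\]
Then $|\alpha|^2=\nu$. With the parabolic cylinder functions $\mathsf D_s$ and $|c|=1$, define
\begin{align*}
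P_+&=e^{-\pi\nu/4}\big(\bar c\,\mathsf D_{-i\nu}(e^{-i\pi/4}z)+c\bar\alpha e^{-i\pi/4}\,\mathsf D_{-i\nu-1}(e^{-i\pi/4}z)\big),\\
P_-&=e^{-\pi\nu/4}\big(c\,\mathsf D_{i\nu}(e^{-3i\pi/4}z)+\bar c\alpha e^{-3i\pi/4}\,\mathsf D_{i\nu-1}(e^{-3i\pi/4}z)\big).
\end{align*}
Apply the connection formula
\[
\mathsf D_s(u)=e^{i\pi s}\mathsf D_s(-u)+\frac{\sqrt{2\pi}}{\Gamma(-s)}e^{i\pi(s+1)/2}\mathsf D_{-s-1}(-iu)
\]
with $u=e^{i\pi/4}z$ and $s=i\nu,\ i\nu-1$. It gives, for real $z$,
\begin{equation}\label{modelrel}
\ol{P_+}=T_0P_--R_0P_+,\qquad \ol{P_-}=T_0P_++\ol{R_0}P_-.
\end{equation}
For any pair $P_\pm$ in the upper half-plane define its \emph{outer form} by
\[
P_-^\circ=\cE\cdot\begin{cases}P_--\frac{R_0}{T_0}P_+,&\arg z<\frac\pi4,\\ P_-,&\arg z>\frac\pi4,\end{cases}\qquad
P_+^\circ=\cE^{-1}\cdot\begin{cases}P_+,&\arg z<\frac{3\pi}4,\\ P_++\frac{\ol{R_0}}{T_0}P_-,&\arg z>\frac{3\pi}4.\end{cases}
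\]
The determinant of two pairs equals that of their outer forms.

For the model, \eqref{modelrel} shows that $P_-^\circ=\ol{P_+^\circ}$ on $\R$. It also shows that the two combinations above are reflections of $P_+/\cE$ and $P_-\cE$, continued into the lower half-plane. Hence only values $\mathsf D_s(u)$ with $|\arg u|\le\pi/2$ occur. There
\[
\mathsf D_s(u)=u^se^{-u^2/4}\big(1+O((1+|s|)^2/|u|^2)\big)
\]
uniformly for $|u|\ge C(1+|s|)$; see \cite[\S\S12.9(ii), 13.7(ii)]{dlmf}. As $\nu\lesssim L$, we conclude that $P_\pm^\circ=O(1)$ for $|z|\ge\ell$, and that
\begin{equation}\label{modelas}
P_-^\circ=c+\frac{\bar c\alpha}z+O(z^{-2}),\qquad P_+^\circ=\bar c+\frac{c\bar\alpha}z+O(z^{-2}),\qquad z\to\infty.
\end{equation}
We also note that, for $|z|\ge\ell$ and $0\le\arg z\le\pi/4$,
\begin{equation}\label{decay}
|R_0\cE^2/T_0|=|R_0|\,e^{2\nu\arg z-\re z\im z}\le|R_0|\,e^{-\re z\im z/2}.
\end{equation}
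The mirror image of this bound holds for $\ol{R_0}\cE^{-2}/T_0$ when $\arg z\ge3\pi/4$.

\subsection*{Step 1: Localization}
Put
\[
\mathcal C(p)=\frac1{2\pi i}\int_0^\infty\frac{F(p')}{p'-p}\,dp',\qquad
f_-(p)=e^{-\mathcal C(p)},\qquad f_+(p)=e^{-\ol{\mathcal C(\bar p)}},
\]
and $S_0=Sf_-/f_+$. Near $p_*$ the function $F$ is $C^1$ except for a real jump. So $f_\pm$ are bounded in the half-disc $|z|\le\ell$, $\im z\ge0$, and continuous there away from $0$. On its diameter the Plemelj formula gives
\begin{equation}\label{frel}
\ol{f_+}=f_--bS_0f_+\quad(z>0),\qquad \ol{f_-}=f_++\frac{\bar b}{S_0}f_-\quad(z<0),\qquad |S_0|=|a|^{-\sgn z}.
\end{equation}
By \eqref{K1}, \eqref{F} and \eqref{Sfact},
\[
S_0=e^{2i\Theta}B_\cD\,e^{-\cP[\sgn(\lam-\zeta)\log|a|]}\exp\int_0^\infty K_1(p,p')\re F(p')\,dp'.
\]
We estimate the factors in the half-disc.
\begin{itemize}
\item The last integral is $\tO(\kappa/r_*)$, by Theorem~\ref{thm:def} and \eqref{K1}.
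\item $2\Theta=2\Theta_*+z^2/2+\tO(t\kappa^3)$, and $t\kappa^3\lesssim\kappa/r_*$.
\item $\log B_\cD$ is analytic for $|p-p_*|\le cr_*$, with real part $O(L)$. So it varies by $\tO(\kappa/r_*)$.
\item We have
\begin{equation}\label{Pexp}
\begin{aligned}
\cP[\log|a|]&=\pi\nu+i\vartheta_1+\tO(\kappa/r_*),\\
\cP[2\cdot1_{\lam<\zeta}\log|a|]&=-2i\nu\log z+i\vartheta_2+\tO(\kappa/r_*),
\end{aligned}
\end{equation}
with real constants $\vartheta_j$ and errors which vanish as $z\to0$.
\end{itemize}
To prove \eqref{Pexp}, replace $\log|a|$ by $\log|a_*|=\pi\nu$ on $|p'-p_*|\le cr_*$ in the Cauchy part of \eqref{K1}. This gives the main terms. The difference vanishes at $p_*$ and has Lipschitz constant $O(1/r_*)$, so its Cauchy integral varies by $\tO(\kappa/r_*)$. All other contributions are analytic in a disc of radius $\asymp r_*$ and bounded by $C\int\log|a|\,(r_*+r)^{-1}dp'=\tO(1)$.

Altogether,
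\begin{equation}\label{S0}
S_0=e^{i\vartheta}\cE^2e^{\beta_0},\qquad \beta_0=\tO(\kappa/r_*).
\end{equation}
Here $\beta_0$ is analytic, and the real constant $\vartheta$ is fixed by
\[
Se^{-\cP[\re F]}\sim e^{i\vartheta}\cE^2\qquad\text{as }z\downarrow0.
\]
We use the model with $R_0=b_*e^{i\vartheta}/|a_*|$, so that $T_0=1/|a_*|$. By \eqref{aS},
\[
R_0=R(\zeta)\,\frac{\Psi}{\ol\Psi}\,\lim_{z\downarrow0}z^{2i\nu}e^{J_l}.
\]
Comparing with the definitions of $\alpha$ and $\omega$ we find
\begin{equation}\label{Falpha}
\mathcal F=2\pi i\kappa\alpha.
\end{equation}

\subsection*{Step 2: The relation on the diameter}
The variation of $\arg b$ can be much larger than $T_0^2$, so we remove it by an analytic factor. If $|b_*|>1$, choose an analytic $\beta_1$ in the upper half-plane with $\im\beta_1=\arg(b/b_*)$ on $[-\ell,\ell]$. The Cauchy integral of a Lipschitz cutoff of these data gives $\beta_1=\tO(\kappa/r_*)$, and in this case $w_*\asymp1$. If $|b_*|\le1$, put $\beta_1=-\beta_0$. In both cases $\beta_0+\beta_1=\tO(\eps)$. Define
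\[
Q_\pm=\big(\cE e^{(\beta_0+\beta_1)/2}\big)^{\pm1}f_\pm.
\]
On both halves of the diameter, \eqref{frel} is equivalent to
\begin{equation}\label{Qrel}
\ol{Q_+}=T_1Q_--R_1Q_+,\qquad \ol{Q_-}=T_2Q_++\ol{R_1}Q_-,
\end{equation}
where
\[
T_1=\frac{e^{\re\beta_1}}{|a|},\qquad T_2=\frac{e^{-\re\beta_1}}{|a|},\qquad R_1=\frac b{|a|}\,e^{i\vartheta-i\im\beta_1}.
\]
The point of this normalization is that the coefficients differ from those of the model by an amount which is small \emph{relative to} $T_0$:
\begin{equation}\label{coef}
|T_1-T_0|+|T_2-T_0|+|R_1-R_0|=\tO(\eps T_0).
\end{equation}
Indeed, $b-b_*=\tO(\eps|a_*|)$ by Lemma~\ref{lem:b}. If $|b_*|>1$, then $R_1$ and $R_0$ have the same argument, and $|R_1|^2=1-|a|^{-2}$. If $|b_*|\le1$, then $T_0\asymp1$ and $|b_*|\lesssim w_*$, while $\re\beta_0=-\sgn(z)\log|a/a_*|$ by \eqref{frel}.

Since $T_1T_2=1-|R_1|^2$, taking moduli in $T_1Q_--\ol{Q_+}=R_1Q_+$ gives
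\begin{equation}\label{positive}
2\re(Q_+Q_-)=T_2|Q_+|^2+T_1|Q_-|^2.
\end{equation}
The same identity, with $T_0$, holds for $P_\pm$.

\subsection*{Step 3: The semicircle}
Define $o_\pm$ like $f_\pm$, but with the integral taken over $\Gamma$. These functions are analytic for $|z|>2L^2$. They are bounded for $|z|\ge\ell$, since $|F|\lesssim L$ on $\Gamma$. They satisfy $o_-=\ol{o_+}$ on $\R$ and
\[
o_-=1+\frac{\alpha_1}z+O(z^{-2}),\qquad \alpha_1=\frac1{2\pi i\kappa}\int_\Gamma F\,dp.
\]
Let $|z|=\ell$ and use \eqref{stokes} with $h(p')=1/(p'-p)$. If $p$ lies in a lens, the Cauchy--Pompeiu formula adds the value of $F$ at $p$, with a plus sign in the upper lens and a minus sign in the lower one.

The integral against $\varrho$ is $\tO(\eps)$. Over $\cI$, the measure has density $O(w_*/r_*)$ in a strip of height $O(\kappa)$. The rest has mass $\tO(1/D)$ and lies at distance $\gtrsim m_*$, and $1/(Dm_*)\asymp\kappa^2/m_*^2\lesssim\eps$. Extending $F$ by zero outside the lenses, we obtain
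\[
f_-(p)\,e^{F(p)}=o_-+\tO(\eps),\qquad f_+(p)\,e^{-\ol{F(\bar p)}}=o_++\tO(\eps).
\]

In the part of the upper lens where $\chi=1$ we have $f_-e^F=f_--bS_0f_+$. By \eqref{S0} and \eqref{decay} we may replace $bS_0$ by $R_0\cE^2/T_0$, with an error $\tO(\eps)$. On the rest of the arc $0\le\arg z\le\pi/4$ we have $\re z\im z\ge AL/2$. There both $F$ and $R_0\cE^2/T_0$ are $O(w_*/D)=O(\eps)$. The arc $\arg z\ge3\pi/4$ is treated in the same way. Thus
\begin{equation}\label{match}
Q_\pm^\circ=o_\pm+\tO(\eps)\qquad\text{on the semicircle.}
\end{equation}

By \eqref{decay} and \eqref{match}, the products $Q_+Q_-$ and $P_+P_-$ are bounded on the semicircle. Cauchy's theorem and \eqref{positive} therefore give
\begin{equation}\label{L2}
T_0\int_{-\ell}^{\ell}\big(|Q_+|^2+|Q_-|^2+|P_+|^2+|P_-|^2\big)\,dz\lesssim\ell.
\end{equation}

\subsection*{Step 4: Comparison with the model}
The function $\Phi=Q_-P_+-Q_+P_-$ is analytic in the half-disc. The relation \eqref{modelrel} has determinant $-1$. So \eqref{Qrel} and \eqref{coef} give, on the diameter,
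\[
|\Phi+\ol\Phi|=\tO(\eps T_0)\,(|Q_+|+|Q_-|)(|P_+|+|P_-|).
\]
By \eqref{L2}, the real part of the integral of $\Phi$ over the diameter is $\tO(\eps)$. The same then holds for the semicircle.

On the semicircle, \eqref{match} gives $\Phi=\Phi^\circ+\tO(\eps)$, where
\[
\Phi^\circ=o_-P_+^\circ-o_+P_-^\circ.
\]
For $|z|\ge\ell$ this function is imaginary on $\R$. It is analytic except for jumps of size $O(w_*e^{-|z|^2/4})$ on two rays, whose integrals are $O(\eps)$. We may therefore move the semicircle to infinity. By \eqref{modelas},
\[
\Phi^\circ=\bar c-c+\frac{2i\im(\bar c(\alpha_1-\alpha))}{z}+O(z^{-2}).
\]
The constant term does not contribute to the real part of the integral. Hence $\im(\bar c(\alpha_1-\alpha))=\tO(\eps)$. Taking $c=1$ and $c=i$ gives $\alpha_1=\alpha+\tO(\eps)$. By \eqref{Falpha} this is \eqref{goal}, and Theorem~\ref{thm:loc} is proved.\qed

\section{Proofs of the main results}\label{sec:proof}

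\begin{proof}[Proof of Theorem~\ref{main}]
The test functions in \eqref{exact} are analytic and $O(1+|p|)$ in $\cN$, uniformly as $\lam\to-\infty$. The components of $[K(\cdot,p)]$ are bounded and analytic there, and
\[
\tau-\tau_l=\re\int_0^\infty F(p)\,[K(\cdot,p)]\,dp.
\]

In cases (1) and (2), Theorem~\ref{thm:def} shows that $\tau-\tau_l$ and the integral in \eqref{exact} are $\tO(\Delta)$. So $V=V_l+\tO(\Delta)$ by Lemma~\ref{lem:smooth}. In case (2) we have $V_r=0$. In general, Lemmas~\ref{lem:smooth} and~\ref{lem:b} give
\begin{equation}\label{Vrbound}
|V_r|\lesssim(1+p_*)\,\kappa\sqrt\nu\lesssim t^{-1/3}(\log t)^{1/2},
\end{equation}
because $m_*\gtrsim t^{-1/3}$ wherever $V_r\ne0$. In case (1) this is $\tO(1/D)$.

In case (3), Theorems~\ref{thm:def} and~\ref{thm:loc} give
\[
\tau-\tau_l=\re\mathcal F\,[K(\cdot,p_*)]+\tO(\Delta),\qquad
V=U(0;\tau)+\frac2\pi\dot\lam(p_*)\im\mathcal F+\tO(\Delta).
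\]
By \eqref{scales}, $(1+p_*)|\mathcal F|^2=\tO(\Delta)$. Expand $U(0;\tau_l)$ about $\tau$, using Lemmas~\ref{lem:smooth} and~\ref{lem:deriv}. Since $\dot\lam=2|Y|/|\Pi|$ and $|Y|=\im(\ol\Psi\Psi')$, we get
\begin{align*}
V-V_l&=-\frac{4}{\pi|\Pi(\zeta)|}\re\big(\mathcal F\,\ol\Psi\Psi'\big)+\tO(\Delta)\\
&=\frac{8\kappa\sqrt\nu}{|\Pi(\zeta)|}\re\big(e^{i\omega}\Psi\Psi'\big)+\tO(\Delta).
\end{align*}
Here $\Psi$ is evaluated at $\tau$. Replacing $\tau$ by $\tau_l$ costs $O((1+p_*)|\mathcal F|\,|\tau-\tau_l|)=\tO(\Delta)$, by Lemma~\ref{lem:smooth}. The result is $V_r$.
\end{proof}

Corollary~\ref{cor1} follows by integrating \eqref{est}. For $n=0$ the region $|x|\ge Ct$ contributes $O(t^{-1+1/q}(\log t)^M)$, provided $q>2$.

\begin{proof}[Proof of Corollary~\ref{cor2}]
The upper bound in (i) follows from \eqref{est} and \eqref{Vrbound}. Since $|dx|=dp_*/(2\kappa^2)$, we also have $\|V_r\|_2^2\lesssim\int(1+p)^2\nu\,dp$, which is finite for $n=1$. If $R\equiv0$, then $V_r=0$. Together with Corollary~\ref{cor1}, this leaves only the two lower bounds.

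Suppose $\zeta$ is bounded, $|R(\zeta)|\ge c$ and $\kappa/r_*\le L^{-M_1}$, with $M_1$ large. We claim that, for $|\xi|\lesssim1/r_*$,
\begin{equation}\label{frozen}
V_r(x+\xi,t)=\frac{4\kappa\sqrt\nu}{|\Pi(\zeta)|}\big(f'(\xi)+o(1)\big),\qquad f(\xi)=\re\big(e^{i\omega}\Psi_+(\zeta,\xi;\tau_l)^2\big),
\end{equation}
where the parameters on the right are those at $(x,t)$.

Replacing $x$ by $x+\xi$ moves $p_*$ by $O(\kappa^2/r_*)$. So $\tau_l$ changes by $[2i\xi p]+o(1)$, and $2\Theta(\zeta)$ changes by $2\xi p_*+o(1)$. By Lemma~\ref{lem:b}, the quantities $\nu$, $R(\zeta)$ and $\log\kappa$ change by $O(\kappa/r_*)$. The constant $\vartheta_2$ changes by $\tO(\kappa/r_*)$, as one sees by evaluating \eqref{Pexp} at the fixed point $p_*+i\kappa$ for both values of $x$. Now \eqref{transl} and Lemma~\ref{lem:smooth} give \eqref{frozen}.

Let $\zeta$ range over a compact interval inside a band on which $R\ne0$. As $\im(\ol{\Psi_+}\Psi_+')=|Y|$ and $\Psi_+,\Psi_+'$ are bounded, $|\Psi_+|$ and $\partial_\xi\arg\Psi_+$ are bounded below. So $f$ takes values $\ge c$ and $\le-c$ on every interval of some fixed length. Each such interval contributes at least $c/t$ to $\|V_r\|_2^2$, and there are $\asymp t$ of them. This proves (ii).

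For (i), take $\zeta\in\Sigma$ near $E_j$ with $d=t^{1/3}(\log t)^{2M_1}$. Then $\kappa\asymp t^{-1/3}(\log t)^{-M_1/2}$, which dominates the error in \eqref{est} if $M_1$ is large. By \eqref{transl} and Lemma~\ref{lem:smooth}, up to a constant unimodular factor,
\[
\Psi_+(\zeta,\xi)=e^{\pm ir_*\xi}\big(\phi(\xi)+O(r_*)\big),
\]
and likewise for the $\xi$-derivative. Here $\phi$ is a bounded real solution at energy $E_j$. From $\im(\ol{\Psi_+}\Psi_+')\asymp r_*$ we get $|\phi|+|\phi'|\ge c$.

Since $j\ge1$, Sturm comparison with an interior point of the first band shows that $\phi$ has a zero in every interval of some fixed length. Near each zero, $|(\phi^2)'|\ge c$ somewhere. Finally,
\[
f'=\cos(\mathrm{const}\pm2r_*\xi)\,(\phi^2)'+O(r_*).
\]
Hence $|f'|\ge c$ for some $|\xi|\lesssim1/r_*$, and \eqref{frozen} proves (i).
\end{proof}

\appendix

\section{Estimates for the scattering coefficients}

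We prove Lemma~\ref{lem:b}. Let $t=0$ and $x\ge0$, and put $\psi=\psi_+$, $\varphi=\varphi_+$ and $q=V-V_q^+$. Then
\[
\psi(x)=\varphi(x)+\int_x^\infty\cK(x,y)q(y)\psi(y)\,dy,\qquad
\cK=\frac{\varphi_+(x)\varphi_-(y)-\varphi_-(x)\varphi_+(y)}{2Y}.
\]
The left Jost solution is treated in the same way.

\emph{Bounded $p$.} Here $|Y|\asymp r$, and the numerator of $\cK$ vanishes at the band edges. Hence
\[
|\cK|\lesssim\min(1+y-x,1/r),\qquad |\dot\cK|\lesssim(1+y-x)/r,\qquad |\dot\varphi|\lesssim1+x,
\]
and the same bounds hold for the $x$-derivatives. Volterra iteration shows that $\psi$ is bounded and $C^1$ in $p$ inside the bands, with
\[
|\psi-\varphi|\lesssim\frac1r\int_x^\infty|q|,\qquad
|\dot\psi-\dot\varphi|\lesssim\frac1r\int_x^\infty(1+y)|q|.
\]
Again these bounds hold for the $x$-derivatives too. In particular, $W(\psi,\dot\psi)-W(\varphi,\dot\varphi)\to0$ as $x\to\infty$. Since $W(\psi,\dot\psi)'=-\dot\lam\psi^2$ and $\dot\lam\asymp r$, we get
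\[
W(\psi,\dot\psi)(0)=W(\varphi,\dot\varphi)(0)+\dot\lam\int_0^\infty(\psi^2-\varphi^2)\,dx=O(1).
\]
The vector $(\psi,\psi')(0)$ is continuous and nonzero up to the edges. Therefore
\[
(\dot\psi,\dot\psi')(0)=O(1/r)\,(\psi,\psi')(0)+O(1),
\]
with a scalar factor $O(1/r)$. Each of the two Wronskians
\[
\mathcal W=W(\ol{\psi_+},\psi_-)=2i|Y|b,\qquad \mathcal W=W(\psi_-,\psi_+)=2i|Y|a
\]
thus satisfies $|\mathcal W|\lesssim1$ and $|\dot{\mathcal W}|\lesssim1+|\mathcal W|/r$. This gives $|b|\lesssim1/r$ and $|\dot a|+|\dot b|\lesssim|a|/r$.

\emph{Large $p$.} Divide all solutions by $(-\lam)^{g/2}$. Now $\cK=O(1/p)$ and $\dot\cK=O((1+y-x)/p)$. Also $(\partial_x-ip)\cK=-e^{ip(y-x)}+O(1/p)$, where the $p$-derivative of the remainder is $O((1+y-x)/p)$. Iteration gives
\[
\psi(0)=1+O(1/p),\qquad \psi'(0)-ip\psi(0)=-\int_0^\infty e^{2ipy}q(y)\,dy+O(1/p).
\]
By \eqref{mom}, the $p$-derivatives of these remainders are $O(1/p)$ as well. The integral and its $p$-derivative are $O(p^{-n})$; for $n=1$ integrate by parts. Since
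\[
W(\ol{\psi_+},\psi_-)=\ol{\psi_+}\,(\psi_-'+ip\psi_-)-\psi_-\,\ol{(\psi_+'-ip\psi_+)},
\]
this Wronskian and its $p$-derivative are $O(p^{-n})$. Dividing by $2i|Y|\lam^{-g}$, whose modulus is comparable to $p$, we obtain $|b|+|\dot b|\lesssim p^{-1-n}$.\qed

\begin{thebibliography}{99}

\bibitem{bdr} E. Bukieda and B. de Rijk, \emph{Nonlinear stability of periodic waves in the Korteweg--de Vries equation under localized perturbations}, arXiv:2607.08401.

\bibitem{dvz} P. Deift, S. Venakides, and X. Zhou, \emph{The collisionless shock region for the long-time behavior of solutions of the KdV equation}, Comm. Pure Appl. Math. \textbf{47} (1994), 199--206.

\bibitem{dz} P. Deift and X. Zhou, \emph{A steepest descent method for oscillatory Riemann--Hilbert problems}, Ann. of Math. \textbf{137} (1993), 295--368.

\bibitem{dmm} M. Dieng, K. McLaughlin, and P. Miller, \emph{Dispersive asymptotics for linear and integrable equations by the $\bar\partial$ steepest descent method}, Fields Inst. Commun. \textbf{83} (2019), 253--291.

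\bibitem{egt} I. Egorova, K. Grunert, and G. Teschl, \emph{On the Cauchy problem for the Korteweg--de Vries equation with steplike finite-gap initial data I}, Nonlinearity \textbf{22} (2009), 1431--1457.

\bibitem{et} I. Egorova and G. Teschl, \emph{On the Cauchy problem for the Korteweg--de Vries equation with steplike finite-gap initial data II}, J. Anal. Math. \textbf{115} (2011), 71--101.

\bibitem{flyz} E. Fan, G. Li, Y. Yang, and L. Zhang, \emph{Painlev\'e XXXIV asymptotics for the defocusing nonlinear Schr\"odinger equation with a finite-genus algebro-geometric background}, arXiv:2602.13589.

\bibitem{fly} E. Fan, Y. Li, and Y. Yang, \emph{Long-time asymptotic behavior of the defocusing mKdV equation with a finite-genus algebro-geometric background}, arXiv:2611.38413.

\bibitem{gh} F. Gesztesy and H. Holden, \emph{Soliton Equations and Their Algebro-Geometric Solutions I}, Cambridge Univ. Press, 2003.

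\bibitem{ghs} F. Gesztesy, H. Holden, and B. Simon, \emph{Absolute summability of the trace relation for certain Schr\"odinger operators}, Comm. Math. Phys. \textbf{168} (1995), 137--161.

\bibitem{gs} F. Gesztesy and B. Simon, \emph{The xi function}, Acta Math. \textbf{176} (1996), 49--71.

\bibitem{dc} F. Gesztesy and G. Teschl, \emph{On the double commutation method}, Proc. Amer. Math. Soc. \textbf{124} (1996), 1831--1840.

\bibitem{gt} K. Grunert and G. Teschl, \emph{Long-time asymptotics for the Korteweg--de Vries equation via nonlinear steepest descent}, Math. Phys. Anal. Geom. \textbf{12} (2009), 287--324.

\bibitem{its} A. R. Its, \emph{Asymptotic behavior of the solutions to the nonlinear Schr\"odinger equation, and isomonodromic deformations of systems of linear differential equations}, Soviet Math. Dokl. \textbf{24} (1981), 452--456.

\bibitem{kt} S. Kamvissis and G. Teschl, \emph{Long-time asymptotics of the periodic Toda lattice under short-range perturbations}, J. Math. Phys. \textbf{53} (2012), 073706.

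\bibitem{km} E. A. Kuznetsov and A. V. Mikhailov, \emph{Stability of stationary waves in nonlinear weakly dispersive media}, Soviet Phys. JETP \textbf{40} (1975), 855--859.

\bibitem{mm} K. McLaughlin and P. Miller, \emph{The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights}, Int. Math. Res. Pap. (2006), Art. ID 48673.

\bibitem{mt} A. Mikikits-Leitner and G. Teschl, \emph{Long-time asymptotics of perturbed finite-gap Korteweg--de Vries solutions}, J. Anal. Math. \textbf{116} (2012), 163--218.

\bibitem{dlmf} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, 2010.

\bibitem{py} F. Peherstorfer and P. Yuditskii, \emph{Asymptotic behavior of polynomials orthonormal on a homogeneous set}, J. Anal. Math. \textbf{89} (2003), 113--154.

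\bibitem{rod} L. M. Rodrigues, \emph{Linear asymptotic stability and modulation behavior near periodic waves of the Korteweg--de Vries equation}, J. Funct. Anal. \textbf{274} (2018), 2553--2605.

\bibitem{sy} M. Sodin and P. Yuditskii, \emph{Almost periodic Sturm--Liouville operators with Cantor homogeneous spectrum}, Comment. Math. Helv. \textbf{70} (1995), 639--658.

\bibitem{ven} S. Venakides, \emph{The infinite period limit of the inverse formalism for periodic potentials}, Comm. Pure Appl. Math. \textbf{41} (1988), 3--17.

\bibitem{zm} V. E. Zakharov and S. V. Manakov, \emph{Asymptotic behavior of nonlinear wave systems integrated by the inverse scattering method}, Soviet Phys. JETP \textbf{44} (1976), 106--112.

\end{thebibliography}

\end{document}
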